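\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title{The Hansen--Li inequality by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hansen and Li showed that $h^{0,1}-h^{1,0}$ is the virtual torus rank of the
  Picard variety, for any smooth proper rigid space with strictly semistable
  reduction over a $p$-adic field. We prove this by comparing the dimension of
  the Picard variety with the number of its $p$-torsion points. The argument
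  involves no Galois action and no duality or Hodge theory of abeloid varieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $K$, meaning an extension of $\mathbb{Q}_p$ which is
complete for a discrete valuation and has perfect residue field. For a smooth
proper rigid space $X$ over $K$, put
\[
  h^{0,1}=\dim_K H^1(X,\cO_X),\qquad h^{1,0}=\dim_K H^0(X,\Omega^1_X),\qquad
  b_{1,\ell}=\dim_{\mathbb{Q}_\ell}H^1_{\et}(X_{\Kbar},\mathbb{Q}_\ell).
\]

The Picard variety of a compact complex manifold $Y$ is
$H^1(Y,\cO_Y)/H^1(Y,\mathbb{Z})$. It has dimension $h^{0,1}(Y)$, and $p^{b_1(Y)}$
of its points are killed by $p$. We show that the same two counts give a simpler
proof of the following result of Hansen and Li~\cite[Theorem 1.1]{HansenLi}.

\begin{thm}[Main Theorem]\label{main}
  If $X$ has a strictly semistable formal model, then
  \[
    h^{0,1}\geq h^{1,0},
  \]
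  and $h^{0,1}-h^{1,0}$ equals the virtual torus rank of the Picard variety of
  $X$ (Definition~\ref{vtr}).
\end{thm}

The virtual torus rank is defined through the uniformization of the Picard
variety $\Pic^0_X$ due to Hartl and L\"utkebohmert~\cite{HL}. The proof
in~\cite{HansenLi} uses a further structure theorem, which presents $\Pic^0_X$ as
an extension of an abeloid variety $A$ by a torus. It applies the
Galois-equivariant Hodge--Tate decomposition to $X$ and again to the dual abeloid
variety $\hat A$. It then separates the weights by Tate's computation of Galois
invariants, and concludes from $\dim H^1(\hat A,\cO)=\dim\hat A=\dim A$. Later
proofs of the equality $h^{0,1}=h^{1,0}$ were given by Petrov~\cite{Petrov} for
good reduction and by Achinger~\cite{Achinger} for projective semistable
reduction. These use Frobenius slopes and the crystalline or semistable
comparison theorem.

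We need neither $A$ nor its dual, and we never consider weights or slopes.
Instead we prove the following formula, which involves no Hodge theory and is
valid in every residue characteristic.

\begin{thm}\label{count}
  Let $X$ be a smooth proper rigid space with a strictly semistable formal model
  over a complete discretely valued field of characteristic $0$. For every prime
  $\ell$, the virtual torus rank of $\Pic^0_X$ is $2h^{0,1}-b_{1,\ell}$.
\end{thm}

The Main Theorem follows on substituting Scholze's equality
$b_{1,p}=h^{0,1}+h^{1,0}$.

\begin{rmk}
\leavevmode
\begin{enumerate}
\item Like~\cite{HansenLi}, we quote~\cite{HL} and~\cite{Scholze} without
  reproving them. We take less from each. In particular, this one equality of
  integers is all that we use from $p$-adic Hodge theory.
\item The techniques are familiar. The Kummer sequence and the filtration of the
  torsion of $\Pic^0_X$ already occur in~\cite{HansenLi}. The $p$-adic
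  exponential is used to compare $\Pic$ with $H^1(\cO)$ by Kai~\cite{Kai} for
  schemes and by Heuer~\cite{Heuer} for rigid spaces. Proposition~\ref{dim} is a
  version of this standard comparison. We prove it in full, because~\cite{HL}
  only allows smooth test spaces, which excludes the dual numbers.
\end{enumerate}
\end{rmk}

\section{Preliminaries}

From now on $K$ is any complete discretely valued field of characteristic $0$,
and $X$ is smooth and proper over $K$ with a strictly semistable formal model.
Finite unramified extensions of $K$ preserve this hypothesis and the numbers
$h^{i,j}$ and $b_{1,\ell}$. After such an extension every connected component of
$X$ has a rational point, obtained by lifting a smooth point of the special
fiber. All our invariants are sums over components, so we assume that $X$ is
connected and fix $x\in X(K)$.

The Picard functor sends a smooth rigid space $V$ to the group of isomorphism
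classes of line bundles on $X\times V$ with a trivialization along
$\{x\}\times V$.

\begin{thm}[{Hartl--L\"utkebohmert \cite[Theorem 0.1 and Section 3]{HL}}]
\label{picard}
  The Picard functor is represented by a smooth rigid group $\Pic_X$, whose
  identity component $\Pic^0_X$ has the following properties.
  \begin{enumerate}
  \item Over a finite extension of $K$ there are exact sequences
    \[
      0\to\mathbb{G}_m^r\to\hat P\to B\to0,\qquad
      0\to\Gamma\to\hat P\to\Pic^0_X\to0,
    \]
    where $B$ is the generic fiber of a formal abelian scheme and
    $\Gamma\cong\mathbb{Z}^k$ is a lattice, with $k\leq r$.
  \item The group $\Pic_X(\Kbar)/\Pic^0_X(\Kbar)$ is finitely generated.
  \end{enumerate}
\end{thm}

\begin{defn}[{\cite[Definition 2.2]{HansenLi}}]\label{vtr}
  The integer $r-k\geq0$ is called the \emph{virtual torus rank} of $\Pic^0_X$.
\end{defn}

The second result we quote is obtained by taking dimensions
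in~\cite[Corollary 1.8]{Scholze}.

\begin{thm}[Scholze]\label{betti}
  If $K$ is a $p$-adic field, then $b_{1,p}=h^{0,1}+h^{1,0}$.
\end{thm}

Here the \'etale cohomology of $X_{\Kbar}$ with finite coefficients is the direct
limit of that of $X_L$ over the finite extensions $L/K$. We refer
to~\cite[Section 3]{dJvdP} for its basic properties, including the Kummer
sequence.

\section{Proof of the Main Theorem}

Write $g=\dim B$. We express $h^{0,1}$ and $b_{1,\ell}$ in terms of $r$, $g$ and
$k$.

\begin{prop}\label{dim}
  We have $h^{0,1}=\dim\Pic_X=r+g$.
\end{prop}

\begin{proof}
  The second equality is clear from Theorem~\ref{picard}(1). For the first, put
  $h=h^{0,1}$. Choose a finite affinoid covering $\fU=\{U_i\}$ of $X$ and
  \v{C}ech cocycles $e_1,\dots,e_h$ representing a basis of $H^1(X,\cO_X)$.

  Let $D$ run through the closed polydiscs about $0$ in $\mathbb{A}^n$, with
  coordinates $t=(t_1,\dots,t_n)$. For an affinoid $U$, let $I(U)$ be the group
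  of series $\sum_{\nu\neq0}a_\nu t^\nu$, with $a_\nu\in\cO(U)$, that converge on
  $U\times D$ for some $D$. Write $\mathfrak m$ for this group when $\cO(U)=K$.
  The norm of such a series tends to $0$ as $D$ shrinks, so
  $\exp\colon I(U)\to1+I(U)$ is an isomorphism with inverse $\log$. We claim that
  the outer maps in
  \[
    \mathfrak m^{\oplus h}\xrightarrow{\ \alpha\ }\check H^1(\fU,I)
    \xrightarrow[\sim]{\ \exp\ }\check H^1(\fU,1+I)\xrightarrow{\ \beta\ }
    \varinjlim_D\ker\bigl(\Pic(X\times D)\to\Pic(X\times\{0\})\bigr)
  \]
  are isomorphisms too. Here $\alpha(\varphi)=\sum\varphi_je_j$, and $\beta$
  takes a cocycle to its line bundle.

  The continuous map of Banach spaces
  \[
    K^h\oplus\check C^0(\fU,\cO_X)\to\check Z^1(\fU,\cO_X),\qquad
    (\lambda,b)\mapsto\textstyle\sum\lambda_je_j+\partial b,
  \]
  is surjective, and $\lambda$ is determined by the image. By the open mapping
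  theorem, there is a constant $c$ such that every cocycle $a$ has a preimage of
  norm at most $c|a|$. Applying this to each coefficient of a cocycle
  $\sum a_\nu t^\nu$ shows that $\alpha$ is bijective.

  Let $\cL$ be a line bundle on $X\times D$ with a generator $s$ over
  $X\times\{0\}$. Lift $s|_{U_i}$ to a section $s_i$ over the affinoid
  $U_i\times D$. The coordinates $t_1,\dots,t_n$ generate the unit ideal on the
  zero locus of $s_i$, so this locus becomes empty when $D$ is small. Then $\cL$
  is given by the cocycle $(s_i/s_j)$ in $1+I$, so $\beta$ is surjective. If a
  cocycle in $1+I$ is the coboundary of units $u_i\in\cO(U_i\times D)^\times$,
  then it is also the coboundary of the elements $u_i/(u_i|_{t=0})\in1+I(U_i)$.
  So $\beta$ is injective, and the claim is proved.

  For small $D$, a trivialization of $\cL$ along $\{x\}\times D$ exists and is
  unique up to an automorphism of $\cL$. The target of $\beta$ is therefore the
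  set of germs of maps $(\mathbb{A}^n,0)\to(\Pic_X,0)$. The source of $\alpha$ is
  the set of germs of maps $(\mathbb{A}^n,0)\to(\mathbb{A}^h,0)$, and our
  bijection is natural in the germ $(\mathbb{A}^n,0)$. Being smooth,
  $(\Pic_X,0)$ is itself such a germ. Yoneda's lemma now gives
  $(\Pic_X,0)\cong(\mathbb{A}^h,0)$.
\end{proof}

\begin{prop}\label{torsion}
  For every prime $\ell$ we have $b_{1,\ell}=r+2g+k$.
\end{prop}

\begin{proof}
  In this proof each rigid group stands for its group of $\Kbar$-points.
  Multiplication by $\ell$ is finite flat of degree $\ell^r$ on $\mathbb{G}_m^r$.
  It is finite flat of degree $\ell^{2g}$ on $B$, since this holds for abelian
  schemes. Both maps are \'etale, as $K$ has characteristic $0$. Hence $\hat P$
  is $\ell$-divisible and $\#\hat P[\ell]=\ell^{r+2g}$. Its quotient $\Pic^0_X$
  is then $\ell$-divisible, and the snake lemma gives an exact sequence
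  \[
    0\to\hat P[\ell]\to\Pic^0_X[\ell]\to\Gamma/\ell\Gamma\to0.
  \]
  Thus $\Pic^0_X[\ell^\infty]\cong(\mathbb{Q}_\ell/\mathbb{Z}_\ell)^{r+2g+k}$.

  The global units on $X_{\Kbar}$ form the divisible group $\Kbar^\times$, so the
  Kummer sequence yields
  \[
    H^1_{\et}(X_{\Kbar},\mathbb{Z}_\ell(1))=\varprojlim_m\Pic_X[\ell^m]
    =\Hom(\mathbb{Q}_\ell/\mathbb{Z}_\ell,\Pic_X).
  \]
  A finitely generated abelian group has no nonzero divisible subgroup. By
  Theorem~\ref{picard}(2), all these homomorphisms therefore land in $\Pic^0_X$,
  and so they form a free $\mathbb{Z}_\ell$-module of rank $r+2g+k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{count} and~\ref{main}]
  Propositions~\ref{dim} and~\ref{torsion} give
  \[
    2h^{0,1}-b_{1,\ell}=2(r+g)-(r+2g+k)=r-k,
  \]
  which is Theorem~\ref{count}. If $K$ is a $p$-adic field, take $\ell=p$. By
  Theorem~\ref{betti} the left side is $h^{0,1}-h^{1,0}$, so
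  $h^{0,1}-h^{1,0}=r-k\geq0$.
\end{proof}

\end{document}
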